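\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\SC}{\mathcal{SC}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{A Short Proof of the Strong Core Theorem\\ for the NTU Matching Game with Couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the NTU matching game with couples, each player owns two vertices of a graph and wants a matching to cover as many of them as possible. Csáji, Király and Mészáros-Karkus described the strong core of this game by lower bounds on the number of covered vertices in the classes of a partition. They deduced that one can test it for emptiness, and optimize over it, in polynomial time. Their proof reroutes alternating paths repeatedly by means of an Unwinding Lemma.

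We give a short, self-contained proof of the same theorem. Paths are replaced by matchings that miss two vertices, and each structural lemma comes from following one path in the symmetric difference of two matchings. The proof also yields a simpler algorithm, which runs in $\mathcal{O}(|V|^4)$ time instead of $\mathcal{O}(|V|^{5.5+\varepsilon})$.
\end{abstract}

\section{Introduction}

The \emph{NTU matching game with couples} is played on a graph $G=(V,E)$ whose vertex set is partitioned into two-element sets, called players. A player values a matching by the number of its vertices that are covered, and utility cannot be transferred. A matching belongs to the \emph{strong core} if no group of players can find a matching on their own vertices that is at least as good for all of them and better for one.

The strong core may be empty. Csáji, Király and Mészáros-Karkus~\cite{CKM} proved that it nevertheless has an explicit description that can be computed in polynomial time. This is the most demanding result of their paper, and our purpose is to give it a simple proof.

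\subsection{Motivation: the boundary of tractability}

Games in which each player owns a set of vertices model kidney exchange between countries or hospitals: vertices are patient--donor pairs, and edges are possible swaps. Once players may own three vertices, it is coNP-hard to decide whether the strong core is nonempty~\cite{CKM}. Couples are thus the last tractable case, and it is worth isolating the reason for their tractability. Our proof traces it to one fact: an alternating path that starts at an uncovered vertex of a strong core matching, and does not use the edge representing its owner, is confined to the ``territory'' of that owner (Lemma~\ref{lem:confine}).

\subsection{Our results}

\begin{itemize}
\item We prove the characterization of the strong core~\cite[Theorem~8]{CKM}, with the original definitions and no additional assumption (Theorem~\ref{thm:main}). The only fact used from matching theory is that the symmetric difference of two matchings consists of paths and cycles.

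\item We recover its algorithmic consequences~\cite[Corollaries~19 and~20]{CKM}. In $\mathcal{O}(|V|^4)$ time one can find a minimum-cost matching in the strong core, or conclude that there is none (Corollary~\ref{cor:alg}). The earlier bound, which its authors did not try to optimize, was $\mathcal{O}(|V|^{5.5+\varepsilon})$.
\end{itemize}

The proof in~\cite{CKM} rests on the Unwinding Lemma, which reroutes one alternating path along another by an extremal choice. That lemma is applied six times for the characterization, with further analysis of how the resulting paths intersect, and once more for the algorithm. We use no such lemma. We record only which of three players can lie between the other two on an alternating path. This relation is witnessed by matchings, and switching one matching along another always gives a matching, so no rerouting is needed. The negative-cycle subroutine of the original algorithm disappears as well.

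\paragraph{Structure of the paper.}
The introduction ends with related work and standard tools. Section~\ref{sec:couples} states the theorem, proves it, and derives the algorithm.

\subsection{Related work}

\paragraph{Partitioned matching games.}
The version with transferable utility is due to Biró, Kern, Pálvölgyi and Paulusma~\cite{BKPP}; see also~\cite{BBKPP}. The NTU version was studied by Király and Mészáros-Karkus~\cite{KM} and by Collette~\cite{Collette}. More recently, Csáji and Nguyen~\cite{CN} bounded the number of altruistic donors needed to make the weak core nonempty.

\paragraph{Alternating paths.}
Switching along a path of a symmetric difference is classical; see Berge~\cite{Berge}. The $\delta$-paths below are essentially the flowers of Edmonds~\cite{Edmonds}. For matchings without alternating cycles, Nguyen~\cite{Nguyen} used matching computations to find alternating paths and blossoms through a prescribed edge. A similar test appears in the verification algorithm of~\cite{CKM}, and Lemma~\ref{lem:dict} is a form of this idea.

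\paragraph{Relation to the original proof.}
The theorem and all the notions in its statement come from~\cite{CKM}, and we know of no other proof. We keep from that paper the easy sufficiency argument and the dummy-vertex reduction of Lemma~\ref{lem:dummy}. Several of our intermediate statements also have counterparts there: the steps of the necessity proof and Corollary~\ref{cor:pair} correspond to its Lemmas~10--16, and Lemma~\ref{lem:delta}a) is implicit in its algorithm. Our contribution is the way these facts are proved, through Lemmas~\ref{lem:delta}--\ref{lem:key}. No result of~\cite{CKM} is assumed. Numbers and comparisons refer to its arXiv version dated September 2025.

\subsection{Preliminaries}

We write $V(M)$ for the set of vertices covered by a matching $M$, and say that $M$ \emph{misses} the other vertices. Paths and cycles are identified with their edge sets. Every player $A$ is a set of two vertices; a player with one vertex can be given an isolated second vertex without changing the game. The utility of $A$ is $u_A(M)=|V(M)\cap A|$. A set of players \emph{blocks} $M$ if the subgraph of $G$ induced by their vertices has a matching $M'$ with $u_A(M')\ge u_A(M)$ for all its members $A$, and with strict inequality for at least one. The strong core $\SC$ consists of the matchings of $G$ that are not blocked.

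\paragraph{Switching.}
Let $N$ and $N'$ be matchings, and let $x$ be covered by exactly one of them. The component of $N\sd N'$ containing $x$ is a path $W$ from $x$ to a vertex $w\neq x$. This vertex is also covered by exactly one of the two matchings, namely the one containing the last edge of $W$. Both $N\sd W$ and $N'\sd W$ are matchings contained in $N\cup N'$, and
\[
V(N\sd W)=V(N)\sd\{x,w\},\qquad V(N'\sd W)=V(N')\sd\{x,w\}.
\]

\paragraph{Algorithmic tools.}
For the running time only, we need two standard facts about graphs on $n$ vertices; see~\cite{Edmonds,Gabow} and~\cite[Chapters~24 and~26]{Schrijver}. First, given a matching, one \emph{search} of Edmonds' algorithm takes $\mathcal{O}(n^2)$ time. It either returns a larger matching, or certifies that the given one is maximum and lists all vertices missed by some maximum matching. Second, a minimum-cost perfect matching can be found, or shown not to exist, in $\mathcal{O}(n^3)$ time.

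\begin{lemma}\label{lem:dummy}
Suppose we are given edge costs, a partition $U_1,\dots,U_l$ of $V$, and integers $0\le k_i\le |U_i|$. In $\mathcal{O}(|V|^3)$ time we can find a cheapest matching that misses at most $k_i$ vertices of each $U_i$, or decide that no such matching exists.
\end{lemma}

\begin{proof}
For each $i$, add $k_i$ dummy vertices adjacent to all of $U_i$. Add one more dummy if the total number of vertices is odd, and join every two dummies. The new edges cost $0$. A perfect matching of this graph restricts to a feasible matching of $G$. Conversely, a feasible matching extends to a perfect one: match the missed vertices to dummies of their classes, and pair up the remaining dummies.
\end{proof}

\section{The strong core of the game with couples}\label{sec:couples}

\paragraph{Player edges.}
For each player $A$, join its two vertices by a new edge $e_A$. These \emph{player edges} form a perfect matching $M_0$ of the resulting multigraph $H$. They are distinct from the edges of $E$, so a player edge and a parallel edge of $E$ form a cycle of length two. Unless another matching is named, \emph{alternating} means alternating between $M_0$ and $E$.

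\subsection{The characterization}

\paragraph{Paths and $\delta$-paths.}
Let $A,B,C$ be distinct players. An \emph{$A$--$C$ path} is an alternating path with first edge $e_A$ and last edge $e_C$. If it contains $e_B$, it is an \emph{$A$--$B$--$C$ path}. We write
\[
[ABC]\quad\text{if there is an $A$--$B$--$C$ path.}
\]
Thus $[ABC]$ and $[CBA]$ mean the same.

An \emph{$(A,B;C)$-$\delta$-path} consists of an odd cycle and an alternating path, the \emph{stem}, with exactly one common vertex $v$. The cycle contains $e_A$ and $e_B$ and alternates at every vertex except $v$. The stem starts at $v$ with a player edge and ends with $e_C$. The order of $A$ and $B$ is immaterial.

\paragraph{The sets $\cK$, $\cK_0$, $\cL$ and $\cL^*$.}
The following definitions are those of~\cite{CKM}.
\begin{itemize}
\item $\cK$ consists of the players whose edge lies on no alternating cycle. Equivalently, $B\in\cK$ if and only if $H-e_B$ has no perfect matching.
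\item $\cK_0$ consists of the players $A\in\cK$ that have no $A$--$C$ path with $C\in\cK$.
\item $\cL$ consists of the players $B\in\cK$ such that, whenever $A,C\in\cK$ and $[ABC]$, there is an $(A,B;C)$-$\delta$-path or a $(C,B;A)$-$\delta$-path.
\item Two players $A,B\in\cL$ form a \emph{pair} if there is an $(A,B;C)$-$\delta$-path with $C\in\cK$.
\item $\cL^*$ consists of the players $B\in\cL$ such that any two distinct players that form pairs with $B$ also form a pair with each other.
\end{itemize}

\paragraph{The graph $G^*$.}
Let $G^*$ be the graph on $\cL^*$ whose edges are the pairs, and let $\cQ$ be the set of its components. For $Q\in\cQ$, let $V_Q$ be the union of the players in $Q$. The definition of $\cL^*$ makes every component a clique. A player of $\cK_0$ belongs to $\cL^*$ vacuously and is isolated in $G^*$, because the two members of a pair are joined by an alternating path.

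\begin{theorem}[Csáji, Király and Mészáros-Karkus]\label{thm:main}
A matching $M$ of $G$ belongs to $\SC$ if and only if
\begin{enumerate}[(i)]
\item $M$ covers both vertices of every player outside $\cL^*$, and
\item $M$ misses at most one vertex of $V_Q$ for every $Q\in\cQ$ that is not of the form $\{A\}$ with $A\in\cK_0$.
\end{enumerate}
\end{theorem}

\paragraph{An example.}
Take the players $A=\{a,a'\}$, $B=\{b,b'\}$, $C=\{c,c'\}$ and $X=\{x,x'\}$, and let $E=\{x'a,\,a'b,\,b'c,\,c'x'\}$. Then $H$ is a $7$-cycle with the pendant edge $e_X$, all players are in $\cK$, and $\cK_0=\emptyset$. We have $[ABC]$, but no $\delta$-path has its stem ending in $A$ or $C$, so $B\notin\cL$. The other players are in $\cL^*$, and $\cQ=\{\{A,C\},\{X\}\}$. Hence the strong core consists of $\{a'b,b'c,x'a\}$ and $\{a'b,b'c,c'x'\}$.

\subsection{Proving Theorem~\ref{thm:main}}

We first translate paths into matchings. If $R$ is an $A$--$C$ path, then $M_0\sd R$ is a matching that misses just the two ends of $R$ and uses no player edge of $R$. Here is the converse.

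\begin{lemma}\label{lem:dict}
Let $A,B,C$ be distinct players with $B\in\cK$. Then $[ABC]$ holds if and only if some matching of $H-e_B$ misses exactly two vertices, one in $A$ and one in $C$.
\end{lemma}

\begin{proof}
Given such a matching $N$, the set $N\sd M_0$ consists of alternating cycles and one $A$--$C$ path. It contains $e_B$, which lies on no alternating cycle, so the path contains $e_B$. The other direction was noted above.
\end{proof}

The next lemma is all we need to know about $\delta$-paths.

\begin{lemma}\label{lem:delta}
Let $A,B,C\in\cK$ be distinct.
\begin{enumerate}[a)]
\item An $(A,B;C)$-$\delta$-path exists if and only if $[ABC]$ and $[BAC]$.
\item The relations $[ABC]$, $[BAC]$ and $[ACB]$ cannot all hold.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Given the $\delta$-path, walk from $C$ along the stem and then around the cycle. The two directions around the cycle give $[ABC]$ and $[BAC]$.

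Conversely, let $R$ be an $A$--$B$--$C$ path starting at $a\in A$, and let $R'$ be a $B$--$A$--$C$ path. Cut $R$ at its first vertex $b\in B$ into a part $R_1$ from $a$ to $b$ and a part $R_2$ beginning with $e_B$. Let $U=V\setminus V(R_2)$, and let $M_U$ be the perfect matching of $U$ formed by player edges. The matchings $N=M_U\sd R_1$ and $N'=M_0\sd R'$ avoid $e_A$, and
\[
V(N)=U-a+b,\qquad V(N')\supseteq U.
\]
Hence the path $W$ of $N\sd N'$ starting at $a$ ends at a vertex $w\notin U$. The matching $N''=N\sd W$ avoids $e_A$. If $w=b$, then $V(N'')=U$, and adding the player edges of $R_2$ gives a perfect matching of $H-e_A$. This is impossible, so $V(N'')=U+b+w$.

Now $N''\sd M_U$ consists of alternating cycles and one path from $b$ to $w$ with inner vertices in $U$. As $A\in\cK$, the edge $e_A$ lies on this path. The path and the segment of $R_2$ from $b$ to $w$ form a cycle through $e_A$ and $e_B$ that alternates at every vertex other than $w$. It cannot alternate at $w$ too, again because $A\in\cK$. So the cycle is odd, and the rest of $R_2$ is a stem from $w$ ending with $e_C$.

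b) Suppose all three hold. By a), there is an $(A,B;C)$-$\delta$-path, with cycle $Z$ and with stem $S$ ending at $c\in C$. Put $U=V\setminus V(Z)$. Let $N=(M_0\sd S)\setminus Z$, and let $N'=M_0\sd R'$ for an $A$--$C$--$B$ path $R'$. Both matchings avoid $e_C$, and
\[
V(N)=U-c,\qquad V(N')\supseteq U.
\]
Hence the path $W$ of $N\sd N'$ starting at $c$ ends at a vertex $w$ of $Z$, and $V(N\sd W)=U+w$. As $Z$ is odd, $Z-w$ has a perfect matching. Together with $N\sd W$, it gives a perfect matching of $H-e_C$, a contradiction.
\end{proof}

\paragraph{The paths of a matching.}
Let $M$ be a matching of $G$, and call a player $B$ \emph{deficient} if $u_B(M)\le1$. The components of $M\cup M_0$ are alternating cycles and paths; we call the latter the \emph{paths of $M$}. They begin and end with player edges, and their ends are exactly the vertices missed by $M$. Every player of $\cK$ lies on one of them.

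The edge of a deficient player $B$ is an end edge of a path of $M$. We denote this path by $P_B$, and the deficient player at its other end by $B^*$. If $u_B(M)=0$, then $P_B$ is the single edge $e_B$ and $B^*=B$. The players on $P_B$ other than $B$ and $B^*$ are its \emph{inner} players; they are not deficient.

The following lemma is the only place where the necessity proof uses the definition of the strong core.

\begin{lemma}[Confinement Lemma]\label{lem:confine}
Let $M\in\SC$ miss the vertex $b\in B$, and let $N$ be a matching of $H-e_B$ that covers $b$. Then the path $W$ of $M\sd N$ starting at $b$ ends at a vertex covered by $M$ and missed by $N$, and it meets no path of $M$ other than $P_B$. In particular, every deficient player is in $\cK$.
\end{lemma}

\begin{proof}
No $M$-augmenting path of $H-e_B$ starts at $b$. Indeed, augmenting along one would give a matching $M'$ of $H-e_B$ that covers $V(M)+b$. The players whose edge is not in $M'$, among them $B$, would then block $M$ by means of $M'\cap E$.

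So $W$ is not augmenting, which gives the claim about its end. Suppose that $W$ meets a path $P\ne P_B$ of $M$, for the first time at $v$. The edge by which $W$ enters $v$ is not in $M$. Follow $W$ up to $v$, and then follow $P$ to its end, leaving $v$ by its $M$-edge (stop at $v$ if it has none). This is an $M$-augmenting path of $H-e_B$ starting at $b$, a contradiction.

Finally, since $N$ must miss a vertex, $H-e_B$ has no perfect matching.
\end{proof}

A single switch now gives the key step.

\begin{lemma}\label{lem:key}
Let $M\in\SC$, let $B$ be deficient, and suppose that $[ABC]$ holds with $A,C\in\cK$. Then, possibly after interchanging $A$ and $C$, the player $A$ is an inner player of $P_B$, and both $[BAC]$ and $[ABB^*]$ hold.
\end{lemma}

\begin{proof}
Let $N=M_0\sd R$, where $R$ is an $A$--$B$--$C$ path with ends $a\in A$ and $c\in C$. Let $b\in B$ be an end of $P_B$, and let $b^*$ be its other end. By Lemma~\ref{lem:confine}, the path $W$ of $M\sd N$ starting at $b$ ends at $a$ or $c$; by symmetry, say at $a$. Neither $M$ nor $N$ contains $e_A$ or $e_B$.

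The matching $N\sd W$ avoids $e_A$ and misses exactly $b$ and $c$. So $[BAC]$ holds by Lemma~\ref{lem:dict}.

As $A\in\cK$, it lies on a path of $M$. This path meets $W$, so it is $P_B$. The other paths of $M$ are disjoint from $W$, so in $M\sd W$ we may replace their $M$-edges by their player edges. We obtain a matching of $H-e_B$ that misses exactly the two vertices $a$ and $b^*$. If $A=B^*$, adding $e_A$ would make it perfect, although $B\in\cK$. Thus $A$ is an inner player of $P_B$, and $[ABB^*]$ holds by Lemma~\ref{lem:dict}.
\end{proof}

\begin{cor}\label{cor:pair}
Let $M\in\SC$, let $B$ be deficient, and suppose that there is an $(A,B;C)$-$\delta$-path with $A,C\in\cK$. Then $A$ is an inner player of $P_B$, and $[ABB^*]$ holds.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:delta}, $[ABC]$ holds and $[BCA]$ does not. So Lemma~\ref{lem:key} applies without the interchange.
\end{proof}

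\paragraph{Proof of Theorem~\ref{thm:main}.}
\emph{Necessity.} Let $M\in\SC$, and let $B$ be deficient. Then $B\in\cK$ by Lemma~\ref{lem:confine}. If $[ABC]$ holds with $A,C\in\cK$, then Lemma~\ref{lem:key} gives $[BAC]$ or $[BCA]$, and Lemma~\ref{lem:delta}a) gives an $(A,B;C)$- or a $(C,B;A)$-$\delta$-path. Hence $B\in\cL$.

Next, let distinct players $A$ and $C$ form pairs with $B$. By Corollary~\ref{cor:pair}, both are inner players of $P_B$. We may assume that the order along $P_B$ is $B,A,C,B^*$. As $C\in\cL$ and $[ACB^*]$, there is an $(A,C;B^*)$- or a $(B^*,C;A)$-$\delta$-path. In the second case, Corollary~\ref{cor:pair} applied to $B^*$ gives $[CB^*B]$. But the same corollary applied to $B$ gives $[CBB^*]$, and $P_B$ shows $[BCB^*]$. This contradicts Lemma~\ref{lem:delta}b). So the first case holds, and $A$ and $C$ form a pair. Hence $B\in\cL^*$, which proves (i).

By Corollary~\ref{cor:pair}, two deficient players never form a pair, so each clique $Q\in\cQ$ contains at most one deficient player. To prove (ii), it remains to show that $u_B(M)=0$ implies $B\in\cK_0$. Otherwise, let $R$ be a $B$--$A$ path with $A\in\cK$, and apply Lemma~\ref{lem:confine} to $N=M_0\sd R$ and the vertex $b\in B$ that $N$ covers. The path $W$ ends at a vertex covered by $M$ and missed by $N$, which must belong to $A$. So $A$ lies on $P_B$. This is impossible, since $P_B$ is the single edge $e_B$.

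\emph{Sufficiency.} Let $M$ satisfy (i) and (ii). Then all deficient players are in $\cL^*$, no two of them form a pair, and every player of utility $0$ is in $\cK_0$. Suppose that a set of players blocks $M$ by means of $M'$, and that $u_B(M')>u_B(M)$. Then $B$ is deficient, so $B\in\cK$ and $e_B$ lies on a path of $M'$. This path contains an edge of $M'$, so it is an $A$--$C$ path for two members $A\ne C$ of the blocking set. We have $u_A(M')=u_C(M')=1$, so $A$ and $C$ are deficient for $M$, and hence belong to $\cL^*$.

The path joins $B$ to another player of $\cK$, so $B\notin\cK_0$. Therefore $u_B(M)=1$ and $u_B(M')=2$, which shows that $B\neq A,C$. Thus $[ABC]$ holds. Since $B\in\cL$, it forms a pair with $A$ or with $C$, a contradiction. \qed

\subsection{Existence and optimization}

By Lemma~\ref{lem:delta}a), computing the sets in Theorem~\ref{thm:main} only requires knowing which alternating paths exist.

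\begin{cor}\label{cor:alg}
Given edge costs in $\mathbb{Q}^E$, we can find a minimum-cost matching in the strong core, or decide that the strong core is empty, in $\mathcal{O}(|V|^4)$ time.
\end{cor}

\begin{proof}
One search in $H-e_B$, started from $M_0-e_B$, decides whether $B\in\cK$. For each $B\in\cK$, each player $A\neq B$ and each $a\in A$, we list the vertices $c$ such that some matching of $H-e_B$ misses exactly $a$ and $c$. Two searches in $H-e_B-a$ suffice, because $M_0-e_A-e_B$ misses only three vertices of this graph. Altogether we make $\mathcal{O}(|V|^2)$ searches, in $\mathcal{O}(|V|^4)$ time.

By Lemma~\ref{lem:dict}, the lists determine $[ABC]$ for all $A,B,C\in\cK$. Taking the symmetric difference with $M_0$ also shows that an $A$--$B$ path exists exactly when a vertex of $B$ is listed for some $a\in A$. This gives $\cK_0$. By Lemma~\ref{lem:delta}a), we obtain $\cL$, the pairs, $\cL^*$ and $\cQ$ by scanning all triples of players, in $\mathcal{O}(|V|^3)$ time.

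Finally, apply Lemma~\ref{lem:dummy} to the partition of $V$ into the players outside $\cL^*$ and the sets $V_Q$. Allow no missed vertex in a player outside $\cL^*$, two in a player of $\cK_0$, and one in every other $V_Q$. By Theorem~\ref{thm:main}, the feasible matchings are precisely the members of $\SC$.
\end{proof}

\section{Conclusions}

The description of the strong core for couples follows from two elementary ingredients. Among three players of $\cK$, at most two can lie between the others, and two do so exactly when there is a $\delta$-path. In a strong core matching, a switch that starts at a deficient player meets none of the other paths of the matching. The slowest part of the resulting algorithm is the computation of $[ABC]$ for all triples, and it would be interesting to reduce the total time to that of a single weighted matching computation.

\end{document}
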